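\documentclass[reqno,twoside,12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Completely regular random fields]
{Completely regular random fields and the zeros of the spectral density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find a necessary and sufficient condition for a stationary random field
on $\Z^d$, $d\ge2$, to be completely regular (in the Gaussian case, strongly
mixing). It covers all spectral densities $f$ with $\int f^{-p}<\infty$ for some
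$p>d/2-1/4$, and all densities with convex zeros. We also show that the exponent
is sharp, and that below it the picture of Helson and Sarason breaks down: a
completely regular field can have a zero of fractional order.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Helson--Sarason problem for processes whose
time is the lattice $\Z^d$. For ordinary time the problem is solved with outer
functions and Hankel operators, and these tools depend on the splitting of $\Z$
into a past and a future. For a field one has to compare two arbitrary distant
sets, which may be interlaced in any way. We replace analytic functions by a
real-variable argument. It rests on the fact that, of two functions with
disjoint supports, one vanishes on at least half of any given ball.

Let $\{X_k\}_{k\in\Z^d}$ be a centered, complex-valued, weakly stationary field
with spectral density $f$,
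$$
\bE X_k\ov{X_l}=\int_{\T^d}e^{-i(k-l)\cdot\theta}f(\theta)\,d\theta,
\qquad \T^d=\R^d/2\pi\Z^d .
$$
We regard $f$ as a periodic function on $\R^d$, and we always assume $d\ge2$.
Put
$$
\rho(n)=\sup\bigl\{|\bE\,\xi\ov\eta|:\ \bE|\xi|^2\le1,\ \bE|\eta|^2\le1\bigr\},
$$
where $\xi$ is a linear combination of the $X_k$, $k\in S$, $\eta$ is a linear
combination of the $X_k$, $k\in T$, and $S,T$ run over all finite sets with
$\dist(S,T)\ge n$. The field is \emph{completely regular} if $\rho(n)\to0$ as
$n\to\infty$. For real Gaussian fields this is equivalent to the strong mixing
condition of Rosenblatt, see \cite{KR,Ro}.

For processes on $\Z$, with $S$ the past and $T$ the future, the answer is
classical \cite{HS,Sa}.

\begin{thm}[Helson, Sarason]
The past and the distant future of a stationary sequence are asymptotically
orthogonal exactly when its spectral density is $|P|^2e^{\varphi}$, where $P$ is
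a trigonometric polynomial and $\varphi$ is a real function of vanishing mean
oscillation.
\end{thm}

For vector-valued sequences Peller \cite{Pe} split off the polynomial factor.
Treil and Volberg \cite{TV} then described the remaining densities, those with
$W^{-1}\in L^1$, by an asymptotic Muckenhoupt condition.

For fields the basic facts are the following. The first is due to Rosenblatt
\cite{Ro}, who extended an argument from \cite{KR}, and the second to Bradley
\cite{Br1}.

\begin{thm}[Rosenblatt, Bradley]\label{t-known}
A field with a continuous, strictly positive spectral density is completely
regular. Every completely regular field has a continuous spectral density.
\end{thm}

So the whole problem is about the zeros of $f$. Densities without zeros were
studied further in \cite{Br2,Ch2}, and Cheng \cite{Ch1} treated the case where
$S$ and $T$ are half-planes. For sequences, the version with arbitrary $S$ and
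$T$ is posed in \cite[Question 9]{Br3} and is taken up in \cite{Zh}. We know of
no earlier necessary and sufficient condition for fields whose density has zeros.

\subsection{The main results}

Let $\zeta$ be an isolated zero of a continuous $f$. Fix $r_0>0$ such that
$f(\zeta+\theta)>0$ for $0<|\theta|\le 2r_0$, and put
$$
\Sigma_t=\{\theta:\ |\theta|\le r_0,\ f(\zeta+\theta)\le t\}.
$$
For small $t$ this set does not depend on $r_0$.

\begin{thm}\label{t-int}
Let $\int_{\T^d}f^{-p}<\infty$ for some $p>d/2-1/4$. The field is completely
regular if and only if $f$ is continuous, has finitely many zeros, and at each
zero $\zeta$
\begin{equation}\label{quad}
\inf_q\ \sup_{\theta\in\Sigma_t}|f(\zeta+\theta)-q(\theta)|=o(t),\qquad t\to0,
\end{equation}
where $q$ runs over real quadratic forms.
\end{thm}

In the plane this includes all densities with $1/f\in L^1$, which is the scalar
form of the hypothesis in \cite{TV}. We deduce the theorem from a result that
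allows zeros of any order and any anisotropy. Call an isolated zero $\zeta$
\emph{convex} if, for some $C_0$ and $r_0$,
\begin{equation}\label{cvx}
f(\zeta+s\theta+s'\theta')\le C_0\bigl(f(\zeta+\theta)+f(\zeta+\theta')\bigr)
\end{equation}
whenever $|\theta|,|\theta'|\le r_0$ and $s,s'\in[-1,1]$. For example, the zero is
convex if $f(\zeta+\theta)\asymp\sum|\theta_i|^{a_i}$ in some linear coordinates,
with $a_i>0$.

\begin{thm}\label{t-main}
Let $f$ be continuous, and let all its zeros be convex. The following are
equivalent.
\begin{enumerate}
\item The field is completely regular.
\item For each zero $\zeta$ there is $N$ such that
$$
\inf_{\deg P\le N}\ \sup_{\theta\in\Sigma_t}|f(\zeta+\theta)-P(\theta)|=o(t),
\qquad t\to0,
$$
where $P$ runs over algebraic polynomials.
\item For each zero there are linear coordinates and even integers
$m_1,\dots,m_d\ge2$ such that the same holds with $P$ running over linear
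combinations of the monomials $\theta^\gamma$ with $\sum\gamma_i/m_i=1$.
\end{enumerate}
\end{thm}

Condition 2 is a vanishing oscillation condition, with sublevel sets in place of
arcs and polynomials in place of constants. As an illustration, suppose that the
only zero is at the origin and $f(\theta)\sim|\theta|^a\ell(|\theta|)$, where $a>0$
and $\ell$ is slowly varying. Then the field is completely regular exactly when
$a$ is an even integer, whatever $\ell$ may be.

In all these statements, as in the theorem of Helson and Sarason, zeros have even
integer orders. One might expect this of every completely regular field. It is
not so.

\begin{thm}\label{t-ex}
Let $\alpha>2$ be any real number, and let
$$
F(\theta)=(\theta_2-\theta_1^2)^2+|\theta_1|^{2\alpha}+\theta_3^2+\dots+\theta_d^2 .
$$
Suppose that $f$ is continuous, has finitely many zeros, and near each zero
$\zeta$ equals $F(\theta-\zeta)$ or $F(\zeta-\theta)$. Then the field is completely
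regular.
\end{thm}

(A pair of zeros $\pm\zeta$ gives a real field.) Let $\alpha\notin\Z$. On the
parabola $\theta_2=\theta_1^2$, $\theta_3=\dots=\theta_d=0$, we have
$F=|\theta_1|^{2\alpha}$. This has three consequences.

First, $f$ violates condition 2, and near its zeros it is not even comparable to a
$C^\infty$ function. So no polynomial accounts for these zeros.

Second, $F^{-p}$ is locally integrable for $0<p<(d-1)/2+1/(2\alpha)$. Letting
$\alpha\to2$, we see that Theorem \ref{t-int} fails for every $p<d/2-1/4$.

Third, a diffeomorphism of the torus turns $F$ near the zero into
$|\theta_1|^{2\alpha}+\theta_2^2+\dots+\theta_d^2$. This zero is convex and violates
condition 2, so the new field is not completely regular. Thus complete regularity
of fields cannot be described by any condition that is invariant under smooth
changes of variables, as the conditions of Helson and Sarason are.

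These results do not describe all completely regular fields. We do not treat
non-isolated zeros, non-convex zeros other than those of Theorem \ref{t-ex}, or
matrix densities.

\section{Plan of the proof}

For Theorem \ref{t-main} we prove $1\Longrightarrow2$ in Section \ref{s-nec},
$2\Longrightarrow3$ in Section \ref{s-shape}, and $2\Longrightarrow1$ in Section
\ref{s-suf}. The implication $3\Longrightarrow2$ is trivial. Theorems \ref{t-int}
and \ref{t-ex} are proved in the last two sections.

Here we collect two elementary facts about convex zeros. When working near one
zero we place it at the origin; translating $f$ does not change $\rho(n)$. The
closed unit ball is denoted by $B$. Constants $c,C$ may depend on $f$.

\begin{lm}\label{l-cvx}
Let $0$ be a convex zero. There is an integer $M\ge1$ such that
\begin{equation}\label{dbl}
f(\la\theta)\le C(1+|\la|)^Mf(\theta),\qquad |\theta|\le r_0,\ \la\in\R .
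\end{equation}
In particular $f(\theta)\ge c|\theta|^M$ for $|\theta|\le r_0$. For small $t$ there
are invertible matrices $A_t$, with $\|A_t\|\to0$ as $t\to0$, such that
\begin{gather}
\Sigma_t\subset A_tB,\qquad f(A_t\xi)\le Ct(1+|\xi|)^M\quad(\xi\in\R^d),
\label{john}\\
|A_t^{-1}\theta|\le C\bigl(f(\theta)/t\bigr)^{1/M}\qquad(\theta\in\Sigma_t).
\label{inner}
\end{gather}
\end{lm}

\begin{proof}
If $|\la\theta|\le r_0$, then \eqref{dbl} follows by iterating \eqref{cvx}. The
other case reduces to this one, because $f$ is bounded, and is bounded below on
the sphere $|\theta|=r_0$.

Let $K$ be the convex hull of $\Sigma_t\cup(-\Sigma_t)$. It shrinks to $0$ as
$t\to0$. By Carath\'eodory's theorem and \eqref{cvx}, $f\le Ct$ on $K$. John's
theorem gives $A_t$ with $K\subset A_tB\subset\sqrt d\,K$, and \eqref{john} follows
from \eqref{dbl}.

For $0\ne\theta\in\Sigma_t$ choose $\la\ge1$ with $\la\theta\in\Sigma_t$ and
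$f(\la\theta)=t$. Then $|A_t^{-1}\theta|\le1/\la$ and $t\le C\la^Mf(\theta)$. This
gives \eqref{inner}.
\end{proof}

\begin{lm}\label{l-quad}
An isolated zero satisfying \eqref{quad} is convex.
\end{lm}

\begin{proof}
For small $t$ choose a form $q$ with $|f-q|\le t/16$ on $\Sigma_t$. On every ray from
$0$, at the first point where $f=t$, we have $q>t/2$. So $q$ is positive definite
and $\{q\le t/2\}\subset\Sigma_t$. Given small $\theta,\theta'$, not both zero, take
$t=16\max(f(\theta),f(\theta'))$. Then $q(\theta),q(\theta')\le t/8$. Hence
$q(s\theta+s'\theta')\le t/2$, and therefore $f(s\theta+s'\theta')\le t$.
\end{proof}

\section{Eliminating the lattice}

For a finitely supported sequence $a$ let $\wh a(\theta)=\sum a_ke^{-ik\cdot\theta}$.
Then $\rho(n)$ is the best constant in the inequality
$$
\Bigl|\int_{\T^d}f\,\wh a\,\ov{\wh b}\Bigr|\le\rho(n)
\Bigl(\int_{\T^d}f|\wh a|^2\Bigr)^{1/2}\Bigl(\int_{\T^d}f|\wh b|^2\Bigr)^{1/2},
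\qquad \dist(\supp a,\supp b)\ge n .
$$
So we may speak of completely regular weights.

We need the same notion on $\R^d$. For a continuous function $F$ of polynomial
growth and $u,v\in C_0^\infty(\R^d)$ put
$$
(u,v)_F=\int_{\R^d}F\,\wh u\,\ov{\wh v}\,d\theta,
$$
with the unitary Fourier transform. For $F\ge0$ let $\|u\|_F^2=(u,u)_F$. Let
$\rho_F(\sigma)$ be the best constant in
$|(u,v)_F|\le\rho_F(\sigma)\|u\|_F\|v\|_F$ for $\dist(\supp u,\supp v)\ge\sigma$.
Note that $(u,v)_F=0$ if $F$ is a polynomial and the supports are disjoint.

\begin{lm}\label{l-down}
For a continuous periodic $f\ge0$ we have $\rho_f(\sigma)\le\rho(\sigma)$.
\end{lm}

\begin{proof}
Take $a_k=u(k+x)$ and $b_k=v(k+x)$. By Poisson summation, the mean of
$\int_{\T^d}f\wh a\ov{\wh b}$ over $x\in[0,1]^d$ equals $(2\pi)^d(u,v)_f$. Apply the
definition of $\rho$ and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lm}\label{l-up}
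Let $f$ be continuous, with a finite zero set $Z$. Suppose that for each
$\zeta\in Z$ we have $f(\zeta+\theta)\ge c|\theta|^M$ near $0$, and that there is a
continuous $F_\zeta\ge0$ of polynomial growth on $\R^d$ such that
$$
\lim_{\theta\to0}F_\zeta(\theta)/f(\zeta+\theta)=1,\qquad
\lim_{\sigma\to\infty}\rho_{F_\zeta}(\sigma)=0 .
$$
Then $f$ is completely regular.
\end{lm}

\begin{proof}
Non-negative trigonometric polynomials are completely regular. The class of
completely regular weights is closed under addition, and under multiplication by
$|T|^2$ for a trigonometric polynomial $T$. It also contains $g$ if $g_i/g\to1$
uniformly for some $g_i$ in the class. By the Weierstrass theorem it is therefore
closed under multiplication by strictly positive continuous functions.

We may take $M$ to be a positive integer. Fix $\zeta\in Z$. Let $T$ be a
trigonometric polynomial with $T(0)=1$ that vanishes to order $M$ at the other
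points of $Z-\zeta$. Take $\varphi_0\in C_0^\infty$ with $\wh\varphi_0(0)=1$, and
define $\varphi\in C_0^\infty$ by
$$
\wh\varphi(\theta)=\wh\varphi_0(\theta)\,T(\theta)\prod_i
\Bigl(\frac{\sin(\theta_i/2)}{\theta_i/2}\Bigr)^M .
$$
This Schwartz function vanishes to order $M$ at every non-zero point of
$Z-\zeta+2\pi\Z^d$. So the continuous periodic function
$$
f_\zeta(\zeta+\theta)=\sum_{m\in\Z^d}\bigl(F_\zeta|\wh\varphi|^2\bigr)(\theta+2\pi m)
$$
satisfies $f_\zeta/f\to1$ at $\zeta$, and $f_\zeta/f\to0$ at the other zeros. Put
$u=\sum a_ke^{-ik\cdot\zeta}\varphi(\cdot-k)$, and build $v$ from $b$ in the same way.
Then $\int_{\T^d}f_\zeta\wh a\ov{\wh b}=(u,v)_{F_\zeta}$. Hence $f_\zeta$ is completely
regular.

Finally, let $f_0\ge0$ be a trigonometric polynomial that vanishes only on $Z$, and
there to order $2M$. Then $f/(f_0+\sum f_\zeta)$ extends to a strictly positive
continuous function.
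\end{proof}

\section{Necessity ($1\Longrightarrow2$)}\label{s-nec}

The next lemma holds for every completely regular field. It is an asymptotic form
of the principle that local operators are differential operators, cf.\ \cite{Pt}.

\begin{lm}\label{l-blow}
Let $f$ be completely regular. Let $A_i$ be invertible matrices with
$\|A_i\|\to0$, let $t_i>0$, and suppose that
$$
g_i(\xi):=f(A_i\xi)/t_i\le C(1+|\xi|)^M,\qquad \xi\in\R^d .
$$
Then a subsequence of $g_i$ converges locally uniformly to a polynomial of degree
at most $M$.
\end{lm}

\begin{proof}
By Theorem \ref{t-known}, $f$ is continuous. Lemma \ref{l-down} and a linear change
of variables give
\begin{equation}\label{loc}
\rho_{g_i}(\sigma)\le\rho(\sigma/\|A_i\|)\to0\qquad\text{for every }\sigma>0 .
\end{equation}

Let $\Phi,\Psi\ge0$ be smooth non-zero $2\pi$-periodic functions on $\R$ whose
supports are at distance at least $1$. Let $\Phi_m,\Psi_m$ be their Fourier
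coefficients, and put $c_m=\Phi_m\ov{\Psi_m}$. Then $c_0>0$, and $c_m$ decays
rapidly. Fix $\eta\in C_0^\infty(\R^d)$ with $\|\eta\|_2=1$. For $0<|h|\le1$ consider
$$
u(x)=e^{i\xi\cdot x}\Phi(h\cdot x)\eta(x/R),\qquad
v(x)=e^{i\xi\cdot x}\Psi(h\cdot x)\eta(x/R).
$$
The supports are at distance at least $1$, and
$\wh u(\theta)=R^d\sum_m\Phi_m\wh\eta(R(\theta-\xi-mh))$. By dominated convergence,
$$
R^{-d}(u,v)_{g_i}\to\sum_m c_mg_i(\xi+mh),\qquad R\to\infty,
$$
and similarly for $\|u\|_{g_i}^2$ and $\|v\|_{g_i}^2$. Therefore
$$
\Bigl|\sum_mc_mg_i(\xi+mh)\Bigr|\le C\rho_{g_i}(1)(1+|\xi|)^M .
$$
Integrate in $h$ against a smooth probability density $\omega$ supported in $B$.
We get, locally uniformly in $\xi$,
$$
g_i(\xi)=-\sum_{m\ne0}\frac{c_m}{c_0}\int g_i(\xi+mh)\,\omega(h)\,dh+o(1).
$$
The $m$th integral is a convolution with a smooth kernel, and its gradient is at
most $C|m|^M(1+|\xi|)^M$. So the sums on the right are locally uniformly Lipschitz.
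By the Arzel\`a--Ascoli theorem a subsequence of $g_i$ converges locally uniformly
to some $g\le C(1+|\xi|)^M$.

By \eqref{loc}, $(u,v)_g=0$ whenever the supports are disjoint. Hence the inverse
Fourier transform of $g$ is supported at the origin, and $g$ is a polynomial.
\end{proof}

At a convex zero, \eqref{john} allows us to apply the lemma to $f(A_t\xi)/t$ along
any sequence $t\to0$. Since $\Sigma_t\subset A_tB$, this gives condition 2 with
$N=M$.

\section{The shape of a zero ($2\Longrightarrow3$)}\label{s-shape}

In this section $0$ is a convex zero satisfying condition 2. We sort directions by
their order of vanishing, as in Schulz's normal form for smooth convex functions of
finite type \cite{Sc}. Here no smoothness is available.

\begin{lm}\label{l-dil}
There is a decomposition $\R^d=Y_1\oplus\dots\oplus Y_N$ with the following property.
For $y_k\in Y_k$ put $\delta_\la(\sum y_k)=\sum\la^{1/k}y_k$. Then for all $\theta$
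in a neighborhood of $0$, all $0<\la\le1$ and all $\e>0$,
\begin{gather}
C_\e^{-1}\la^{1+\e}f(\theta)\le f(\delta_\la\theta)\le C_\e\la^{1-\e}f(\theta),
\label{dil}\\
f(\la\theta)\le C\la^{1/2}f(\theta).\label{rev}
\end{gather}
\end{lm}

\begin{proof}
For a unit vector $e$ let $\omega_e(r)=\max_{|s|\le r}f(se)$. By \eqref{dbl},
$\omega_e(r)\asymp f(re)$. Fix a large $L$ and put
$$
\sigma_i(e)=\log_L\bigl(\omega_e(L^{-i})/\omega_e(L^{-i-1})\bigr).
$$
Apply condition 2 with $t=\omega_e(L^{-i})$, restrict the polynomial to the line
$\R e$, and drop its constant term, which is $o(t)$. By \eqref{dbl}, for
$i\ge i_0(L)$ and all $e$, we obtain a polynomial $\sum_{k=1}^Nc_ks^k$ that differs
from $f(se)$ by at most $\frac12\omega_e(L^{-i-2})$ for $|s|\le L^{-i}$. Hence
$$
\omega_e(r)\asymp\max_k|c_k|r^k,\qquad L^{-i-2}\le r\le L^{-i},
$$
with constants depending only on $N$. Let $k_i=k_i(e)$ be an index at which the
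maximum is attained for $r=L^{-i-1}$. Then
\begin{equation}\label{slopes}
\sigma_{i+1}-\e\le k_i\le\sigma_i+\e,\qquad \e=C_N/\log L .
\end{equation}
We take $L$ so large that $\e<1/4$. Then the integers $k_i$ do not increase, so they
stabilize at some $k(e)\in[1,N]$. By \eqref{slopes} this integer is the same for all
large $L$, and $k(e)=\lim_{r\to0}\log f(re)/\log r$.

We claim that $|\sigma_i(e)-k|\le\e$ for all large $i$, uniformly on any compact set
of directions on which $k(e)=k$. The lower bound holds for all $i\ge i_0$. For the
upper bound, note that for each $e$ in the set there is $j\ge i_0$ with
$\sigma_j(e)<k+1/2$. The same inequality holds for $e'$ near $e$. Then
$k_j(e')\le k$, so $\sigma_i(e')\le k+\e$ for all $i>j$. The claim follows by
compactness.

Let $V_k$ consist of $0$ and of the vectors $y$ with $k(y/|y|)\ge k$. By \eqref{cvx}
it is a linear subspace. Choose $Y_k$ so that $V_k=Y_k\oplus V_{k+1}$. The claim,
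applied to the unit sphere of $Y_k$, gives for every $\e>0$
\begin{equation}\label{block}
C_\e^{-1}\la^{k+\e}f(y)\le f(\la y)\le C_\e\la^{k-\e}f(y),\qquad
y\in Y_k,\ |y|\le r_0,\ 0<\la\le1 .
\end{equation}

To deduce \eqref{dil} and \eqref{rev} it remains to check that
$f(\theta)\asymp\max_kf(y_k)$ for small $\theta=\sum y_k$. The upper bound follows
from \eqref{cvx}. For the lower bound, let $k<l$ and $y_k,y_l\ne0$. By \eqref{block}
the ratio $R(\la)=f(\la y_l)/f(\la y_k)$ satisfies
$R(\la')\ge c(\la'/\la)^{1/2}R(\la)$ for $\la\le\la'$, as long as the vectors stay in
$r_0B$. So for a given $\Gamma>1$, the set where $1/\Gamma\le R\le\Gamma$ lies in an
interval of bounded logarithmic length.

Consequently there is $\Lambda=\Lambda(\Gamma)$ such that, for each small $\theta$ and
some $\la\in[1,\Lambda]$, the largest of the numbers $f(\la y_k)$ is at least
$\Gamma$ times each of the others. By \eqref{cvx},
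$$
f(\la y_k)\le C\Bigl(f(\la\theta)+\sum_{l\ne k}f(\la y_l)\Bigr).
$$
Fixing $\Gamma$ large enough, we get $f(\la\theta)\ge c\max_kf(\la y_k)$. Now
\eqref{dbl} gives $f(\theta)\ge c\max_kf(y_k)$.
\end{proof}

Write $\|P\|_t=\sup_{\Sigma_t}|P|$. Say that a polynomial $P$ has \emph{weight} $\nu$
if $P\circ\delta_\la=\la^\nu P$.

\begin{lm}\label{l-wt}
If $P$ has weight $\nu$ and degree at most $N$, then for small $t$ and $0<s\le t$
\begin{equation}\label{norms}
C_\e^{-1}(s/t)^{\nu+\e}\|P\|_t\le\|P\|_s\le C_\e(s/t)^{\nu-\e}\|P\|_t .
\end{equation}
Moreover, there are real polynomials $P_t$ of weight $1$ with $\|f-P_t\|_t=o(t)$.
\end{lm}

\begin{proof}
By \eqref{dil}, $\delta_\la\Sigma_t\subset\Sigma_s$ if $C_\e\la^{1-\e}\le s/t$. Also
$\Sigma_s\subset\delta_\la\Sigma_t$ if $C_\e s/t\le\la^{1+\e}\le1$. Indeed, for
$\theta\in\Sigma_s$ the curve $\delta_{1/\la'}\theta$, $\la\le\la'\le1$, stays in
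$\Sigma_t$ as long as \eqref{dil} applies to it, and so it never leaves $\Sigma_t$.
These inclusions, together with $\Sigma_s\subset\Sigma_t$, give \eqref{norms}.

A polynomial of degree at most $N$ is a finite sum $P=\sum_\nu P^\nu$ of components of
weight $\nu$. We have $\delta_\la\Sigma_t\subset\Sigma_t$ for $\la\le\la_0$, and the
functions $\la^\nu$ are linearly independent on $(0,\la_0]$. Hence
$\|P^\nu\|_t\le C\|P\|_t$.

Let $P_t$ be real polynomials given by condition 2. Then $\|P_t^\nu\|_t\le Ct$, and
$\|P_t^\nu-P^\nu_{\tau t}\|_{\tau t}=o(t)$ for each fixed $\tau<1$. By \eqref{norms},
$$
\|P^\nu_t\|_t\le C_\e\tau^{1-\nu-\e}\,t+o(t),\qquad
\|P^\nu_{\tau t}\|_{\tau t}\le C_\e\tau^{\nu-1-\e}\,\tau t+o(t).
$$
Use the first inequality if $\nu<1$ and the second if $\nu>1$, with $\e<|\nu-1|$, and
let $\tau\to0$. It follows that $\|P_t^\nu\|_t=o(t)$ for $\nu\ne1$. So these
components can be dropped.
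\end{proof}

Choose a basis of $\R^d$ made of bases of the $Y_k$, and let $m_i=k$ if the $i$th
vector lies in $Y_k$. The monomials of weight $1$ are those with
$\sum\gamma_i/m_i=1$. On the $i$th axis $P_t$ is a multiple of $\theta_i^{m_i}$. By
\eqref{dbl} there is a point $\theta$ on this axis with $ct\le f(\pm\theta)\le t$. For
small $t$ both values $P_t(\pm\theta)$ are then positive, so $m_i$ is even. This
proves condition 3.

\section{An inequality for functions with disjoint supports}

Fix an integer $M\ge1$ and put
$[u]^2=\int\min(1,|\xi|^{2M})\,|\wh u(\xi)|^2d\xi$. This seminorm hardly sees low
frequencies, but it controls $u$ near the places where $u$ often vanishes.

\begin{lm}\label{l-hardy}
Let $u\in C_0^\infty(\R^d)$ vanish on at least half of the ball $x+B$ for every $x$ in
a set $\Omega$. Then $\|u\|_{L^2(\Omega+B)}\le C[u]$, where $C=C(M,d)$.
\end{lm}

\begin{proof}
Let $\{x_i\}$ be a maximal $1$-separated subset of $\Omega$. The balls $B_i=x_i+2B$
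cover $\Omega+B$ with bounded overlap. The set $E_i=B_i\cap\{u=0\}$ occupies a fixed
proportion of $B_i$. For polynomials $P$ of degree less than $M$, the Remez-type
inequality of \cite{BG} therefore gives $\|P\|_{L^2(B_i)}\le C\|P\|_{L^2(E_i)}$. The
right side is at most $C\|u-P\|_{L^2(B_i)}$. So
$$
\|u\|_{L^2(B_i)}\le C\inf_P\|u-P\|_{L^2(B_i)} .
$$
Write $u=u'+u''$, where $\wh{u'}$ is the restriction of $\wh u$ to $B$. By the
Poincar\'e inequality the infimum is at most
$C\|\nabla^Mu'\|_{L^2(B_i)}+\|u''\|_{L^2(B_i)}$. Square and sum over $i$.
\end{proof}

\begin{lm}\label{l-bil}
Let $K\in L^1$ be supported in $B$, and let $\mu$ be the symbol of convolution with
$K$. If $u,v\in C_0^\infty(\R^d)$ and $uv=0$, then
$$
|(u,v)_\mu|\le C\bigl(\|\mu\wh u\|_2\,[v]+[u]\,\|\mu\wh v\|_2+\|K\|_1[u][v]\bigr).
$$
\end{lm}

\begin{proof}
Let $\Omega$ be the set of $x$ such that $v$ vanishes on at least half of $x+B$. For
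$x\in\Omega^c$ the same is true of $u$. In the integral
$(u,v)_\mu=\iint K(x-y)u(y)\ov{v(x)}\,dx\,dy$ insert the identity
$$
1=\chi_\Omega(x)+\chi_{\Omega^c}(y)+
\bigl(\chi_{\Omega^c}(x)\chi_\Omega(y)-\chi_\Omega(x)\chi_{\Omega^c}(y)\bigr).
$$
The first two terms contribute at most $\|\mu\wh u\|_2\|v\|_{L^2(\Omega)}$ and
$\|u\|_{L^2(\Omega^c)}\|\mu\wh v\|_2$. If the third term is non-zero and $|x-y|\le1$,
then $x\in\Omega+B$ and $y\in\Omega^c+B$. So it contributes at most
$\|K\|_1\|u\|_{L^2(\Omega^c+B)}\|v\|_{L^2(\Omega+B)}$. Apply Lemma \ref{l-hardy}.
\end{proof}

\section{Proof of the implication $2\Longrightarrow1$}\label{s-suf}

The zeros are isolated, so there are finitely many. By Lemmas \ref{l-up} and
\ref{l-cvx} it suffices to take one zero, placed at $0$, and to construct a weight $F$
on $\R^d$ with $F/f\to1$ at $0$ and $\rho_F(\sigma)\to0$.

Let $t_j=2^{-j}$ for $j\ge J$, with $J$ large. Put $A_j=A_{t_j}$ and $P_j=P_{t_j}$, as
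in Lemmas \ref{l-cvx} and \ref{l-wt}. Let $Q_J=P_J$, and $Q_j=P_j-P_{j-1}$ for $j>J$.
These polynomials have weight $1$, and $\|Q_j\|_{t_j}\le\e_jt_j$ for some positive
$\e_j\to0$.

Take a real function $\phi$ whose inverse Fourier transform is smooth and supported in
$B$, and such that $\phi(\xi)=1+O(|\xi|^{2M})$. Put
$$
\mu_j(\theta)=\phi(A_j^{-1}\theta)\,Q_j(\theta),\qquad G=\sum_{j\ge J}\mu_j .
$$
By \eqref{john} and \eqref{rev}, $\Sigma_{t_j}$ contains $cA_jB$. So the coefficients
of $Q_j\circ A_j$ are $O(\e_jt_j)$. Hence $\mu_j\circ A_j$ is the symbol of a kernel
supported in $B$, with $L^1$ norm at most $C\e_jt_j$. In particular
$|\mu_j|\le C\e_jt_j$, and $G$ is bounded and continuous. By \eqref{norms} we also have
\begin{equation}\label{Qj}
|Q_j(\theta)|\le C\e_jt_j\bigl(f(\theta)/t_j\bigr)^{3/4},\qquad \theta\in\Sigma_{t_j}.
\end{equation}

Let us check that $G/f\to1$ at $0$. If $\theta\in\Sigma_{t_i}\setminus\Sigma_{t_{i+1}}$,
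then by \eqref{inner} and \eqref{Qj}
\begin{align*}
|G(\theta)-P_i(\theta)|
&\le\sum_{j\le i}|\phi(A_j^{-1}\theta)-1|\,|Q_j(\theta)|+\sum_{j>i}|\mu_j(\theta)|\\
&\le C\sum_{j\le i}\e_jt_j(t_i/t_j)^2+C\sum_{j>i}\e_jt_j=o(t_i).
\end{align*}
Since $P_i(\theta)=f(\theta)+o(t_i)$ and $f(\theta)>t_i/2$, the claim follows.

Now put $F=G+C_1|\theta|^{2M}$. Then $F/f\to1$ at $0$. If $C_1$ is large, then
$F\ge cw$, where $w=f$ on $r_0B$ and $w=1$ elsewhere.

Let the supports of $u$ and $v$ be at distance at least $\sigma$. The polynomial
$|\theta|^{2M}$ contributes nothing to $(u,v)_F$. Each $\mu_j$ has a compactly supported
kernel, so it contributes nothing either once $\sigma$ is large. Therefore
$$
(u,v)_F=\sum_{j>j(\sigma)}(u,v)_{\mu_j},\qquad
\text{where } j(\sigma)\to\infty \text{ as }\sigma\to\infty .
$$
Apply Lemma \ref{l-bil} after the change of variables $\theta=A_j\xi$. It gives
$$
|(u,v)_{\mu_j}|\le C\e_j\|u\|_{w_j}\|v\|_{w_j},\qquad
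w_j(\theta)=t_j\min\bigl(1,|A_j^{-1}\theta|^{2M}\bigr)
+\frac{|\mu_j(\theta)|^2}{\e_j^2t_j}.
$$
We always have $w_j\le Ct_j$. For $\theta\in\Sigma_{t_j}$, estimates \eqref{inner} and
\eqref{Qj} give $w_j(\theta)\le Ct_j(f(\theta)/t_j)^{3/2}$. Summing two geometric
series, we get $\sum_jw_j\le Cw\le CF$. By the Cauchy--Schwarz inequality,
$$
\rho_F(\sigma)\le C\sup_{j>j(\sigma)}\e_j\longrightarrow0 .
$$
Theorem \ref{t-main} is proved. \qed

\section{Integrability of $1/f$ forces convexity}

We now prove Theorem \ref{t-int}. Sufficiency follows from Lemma \ref{l-quad} and
Theorem \ref{t-main}. For necessity we need the next lemma. Its proof is an iteration
over scales by compactness, of the kind used in elliptic regularity theory \cite{AL}.

\begin{lm}\label{l-zoom}
Let $f$ be completely regular, and let $\int f^{-p}<\infty$ for some $p>d/2-1/4$. Then
every zero of $f$ is convex.
\end{lm}

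\begin{proof}
Let $f(0)=0$. A \emph{frame} is a pair $(A,t)$, with $A$ an invertible matrix and $t>0$.
Its \emph{profile} is $g(\xi)=f(A\xi)/t$. Call the frame \emph{tempered} if
$g\le2(1+|\xi|^4)$ on $\R^d$. For $\eta\le1$ call it \emph{$\eta$-round} if
$\bigl|g-|\xi|^2\bigr|\le\eta(1+|\xi|^4)$ on $\R^d$. Round frames are tempered.

Let $\cP$ be the compact set of polynomials with $P(0)=0$ and
$0\le P\le2(1+|\xi|^4)$. They have degree at most $4$ and no linear terms. We write
$H\xi\cdot\xi$ for the quadratic part of $P$. Lemma \ref{l-blow} has the following
consequence.

\smallskip
$(*)$ For every $\e>0$, the profile of a tempered frame with $\|A\|$ small enough is
within $\e$ of some $P\in\cP$ on $B$.
\smallskip

\emph{Step 1. There is $\eta>0$ such that the zero is convex if there are $\eta$-round
frames with arbitrarily small $\|A\|$.}

Let $(A,t)$ be $\eta$-round, and let $P$ be given by $(*)$ with $\e\le\eta$. The
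coefficients of $P-|\xi|^2$ are $O(\eta)$. Hence $|g-P|\le\e+C\eta|\xi|^4$ on $\R^d$,
and $\|H^{\pm1/2}\|\le2$ if $\eta$ is small. For $\tau\le1/16$ put
$D=\tau^{1/2}H^{-1/2}$. Then
$$
\bigl|g(D\xi)/\tau-|\xi|^2\bigr|\le\e/\tau+C\eta\tau^{1/2}(1+|\xi|^4).
$$
Fix $\tau$ with $C\tau^{1/2}\le1/2$, then a small $\eta\le\tau/16$, and then
$\e=\eta\tau/2$. With these choices $(AD,\tau t)$ is again $\eta$-round, and
$\|AD\|\le\|A\|$.

Iterating, we obtain $\eta$-round frames $(A_i,\tau^it)$, $i\ge0$. The ellipsoids
$E_i=A_iB$ satisfy $\frac12\tau^{1/2}E_i\subset E_{i+1}\subset\frac12E_i$. Roundness
gives $f\le2\tau^it$ on $E_i$, and $f\ge\tau^{i+1}t/8$ on $E_i\setminus E_{i+1}$. In
particular the zero is isolated. Given $\theta,\theta'\in E_1$, not both zero, let $i$
be the largest index with $\theta,\theta'\in E_i$. Then $s\theta+s'\theta'\in E_{i-1}$
for $|s|,|s'|\le1$, and \eqref{cvx} follows.

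\emph{Step 2. Fix $p_0$ with $d/2-1/4<p_0<p$. For each $P\in\cP$ there are a matrix $D$
with $\|D\|\le1$, and numbers $0<\tau\le1/2$ and $\e>0$, with the following property. If
$(A,t)$ is tempered and $|g-P|\le\e$ on $B$, then $(AD,\tau t)$ is tempered, and either
it is $\eta$-round or $|\det D|\ge\tau^{p_0}$.}

For such a frame $|g-P|\le\e+4|\xi|^4$ on $\R^d$. Therefore
\begin{equation}\label{err}
|g(D\xi)-P(D\xi)|/\tau\le\e/\tau+4\|D\|^4|\xi|^4/\tau .
\end{equation}
Suppose first that $H$ is positive definite, and take $D=\tau^{1/2}H^{-1/2}$. Both
$P(D\xi)/\tau-|\xi|^2$ and the last term of \eqref{err} are
$O(\tau^{1/2})(1+|\xi|^4)$. So the new frame is $\eta$-round if $\tau$, and then $\e$,
are small.

If $H$ is degenerate, choose orthonormal coordinates with the first axis in its kernel.
Since $P\ge0$, it has no term $\xi_1^3$. So every monomial $\xi^\gamma$ of $P$ satisfies
$\gamma_1/4+(\gamma_2+\dots+\gamma_d)/2\ge1$. Take
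$$
D=c\operatorname{diag}(\tau^{1/4},\tau^{1/2},\dots,\tau^{1/2}).
$$
If $c$ is small, then $P(D\xi)/\tau$ and the last term of \eqref{err} are both at most
$\frac12(1+|\xi|^4)$, for all $\tau\le1$. Choose $\tau$ so small that
$\det D=c^d\tau^{d/2-1/4}\ge\tau^{p_0}$, and take $\e=\tau$.

\emph{Step 3.} By compactness of $\cP$ and $(*)$, Step 2 applies to every tempered frame
with $\|A\|$ small enough.

There are tempered frames with arbitrarily small $\|A\|$. Indeed, let
$\omega(r)=\max_{rB}f$. Integrability of $f^{-p}$ gives $\omega(r)\ge cr^{d/p}$ for
small $r$, and $d/p<4$. So $\omega(r)/r^4$ tends to $\infty$ as $r\to0$, and it tends to
$0$ as $r\to\infty$. Hence there are arbitrarily small $r$ such that
$\omega(r')/r'^4\le\omega(r)/r^4$ for all $r'\ge r$. For these $r$ the frame
$(rI,\omega(r))$ is tempered.

Start from such a frame and apply Step 2 repeatedly. The norm $\|A\|$ does not increase.
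If no round frame ever appears, we get tempered frames $(A_i,t_i)$ with $t_i\to0$ and
$|\det A_i|\ge ct_i^{p_0}$. Since $f\le4t_i$ on $A_iB$, this gives
$\int f^{-p}\ge ct_i^{p_0-p}\to\infty$, which is impossible. So Step 1 applies.
\end{proof}

To finish the proof of Theorem \ref{t-int}, let $f$ be completely regular. It is
continuous by Theorem \ref{t-known}. Its zeros are convex, hence finite in number, and
Section \ref{s-shape} applies at each of them. By \eqref{dil}, the volume of $\Sigma_t$
is at least $c_\e t^{\sum1/m_i+\e}$. By Chebyshev's inequality it is at most $Ct^p$. So
$\sum1/m_i\ge p>d/2-1/4$. Since the $m_i$ are even, they all equal $2$. Polynomials of
weight $1$ are then quadratic forms, and \eqref{quad} follows. \qed

\section{A completely regular field with a zero of fractional order}

We prove Theorem \ref{t-ex}. Near the origin $F(\theta)\ge c|\theta|^{2\alpha}$. So by
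Lemma \ref{l-up} it suffices to show that $\rho_F(\sigma)\to0$. The polynomial
$\theta_3^2+\dots+\theta_d^2$ contributes nothing to $(u,v)_F$ when the supports are
disjoint. Freezing the last $d-2$ space variables therefore reduces the problem to $d=2$.
We may also assume that $\alpha=k+\beta$, with an integer $k\ge2$ and $0<\beta<1$, since
otherwise $F$ is a polynomial.

Denote the space variables by $(s,t)$. The Schr\"odinger operator
$\cS=-i\partial_t+\partial_s^2$ has symbol $\theta_2-\theta_1^2$. At low frequencies a
function with bounded $F$-norm is almost a solution of $\cS u=0$. The point is that two
non-zero solutions cannot have disjoint supports. This comes from positivity of the
energy, used as in \cite{He}.

Let $\Pi_R=[-R,R]^2$. We say that $u$ has polynomial growth if
$\|u\|_{L^2(\Pi_R)}=O(R^C)$ for some $C$.

\begin{lm}\label{l-liou}
Let $u,v$ have polynomial growth, $\cS u=\cS v=0$, and $uv=0$ a.e. Then $u=0$ or $v=0$.
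\end{lm}

\begin{proof}
The Fourier transform of $u$ is supported on the parabola $\theta_2=\theta_1^2$. For
$\psi$ with $\wh\psi\in C_0^\infty(\R)$ put $u_\psi(s)=\int u(s,t)\ov{\psi(t)}\,dt$. Its
Fourier transform is supported in the compact set
$\{\theta_1:\theta_1^2\in\supp\wh\psi\}$. So $u_\psi$ agrees a.e.\ with an entire
function, and it vanishes if $\supp\wh\psi\subset(-\infty,0)$.

Using countably many $\psi$, we see that for a.e.\ $s$ the spectrum of $u(s,\cdot)$ lies
in $[0,\infty)$. Then, for a large integer $m$, the function $(t+i)^{-m}u(s,t)$ belongs to
the Hardy space $H^2$ of the upper half-plane. Such a function is either zero or non-zero
a.e.\ \cite[Chapter II]{Ga}. The same holds for $v$.

Hence one of the two functions, say $u$, vanishes on $E\times\R$ for a set $E$ of positive
measure. Then every $u_\psi$ vanishes on $E$, and so identically. Thus $u=0$.
\end{proof}

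For $u,h\in C_0^\infty(\R^2)$ and $0<\eta\le1$ put
\begin{align*}
N_\eta(u,h)^2&=\iint\biggl(\int_{-1}^1\frac{|u(s+x,t)-u(s,t)|^2}{|x|^{1+\beta}}\,dx
+\frac{|h(s,t)|^2}{\eta^2}\biggr)\frac{ds\,dt}{(1+|s|+|t|)^3},\\
J(u,v)&=\int_0^1\|u(\cdot,t)\|_{L^1(-1,1)}\,\|v(\cdot,t)\|_{L^1(-1,1)}\,dt .
\end{align*}

\begin{lm}\label{l-cpt}
For every $\e>0$ there is $\eta>0$ with the following property. If
$u,v,h,h'\in C_0^\infty(\R^2)$, $\cS u=\partial_s^kh$, $\cS v=\partial_s^kh'$ and $uv=0$,
then
$$
J(u,v)\le\e\,N_\eta(u,h)\,N_\eta(v,h').
$$
\end{lm}

\begin{proof}
If not, there are such $u_n,v_n,h_n,h_n'$ and $\eta_n\to0$ for which both norms equal $1$
and $J(u_n,v_n)\ge\e$.

Fix $\chi\in C_0^\infty(0,1)$ with $\int\chi=1$, and let
$c_n(t)=\int u_n(s,t)\chi(s)\,ds$. The first term of $N_\eta$ controls the oscillation of
$u_n(\cdot,t)$ on unit intervals. Chaining overlapping intervals, we get
$\|u_n-c_n\|_{L^2(\Pi_R)}\le CR^C$ for $R\ge2$. By the equation,
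$$
ic_n'(t)=\int(u_n-c_n)\chi''\,ds-(-1)^k\int h_n\chi^{(k)}\,ds,
$$
so $\|c_n'\|_{L^2(-R,R)}\le CR^C$. Therefore $u_n=\la_n+\tilde u_n$, where $\la_n=c_n(0)$
and $\|\tilde u_n\|_{L^2(\Pi_R)}\le CR^C$ uniformly in $n$.

The sequence $\tilde u_n$ is precompact in $L^2_{\rm loc}$, by the usual Aubin--Lions
argument. Mollifying in $s$ at scale $r$ changes $\tilde u_n$ by at most $C_Rr^{\beta/2}$
in $L^2(\Pi_R)$. For fixed $r$, the equation shows that the mollified functions are
bounded in the Sobolev space $W^{1,2}(\Pi_R)$, so Rellich's theorem applies.

Write $v_n=\la_n'+\tilde v_n$ in the same way. Passing to a subsequence, we may assume
that $\tilde u_n$ and $\tilde v_n$ converge in $L^2_{\rm loc}$. Let
$\Pi=(-1,1)\times(0,1)$, and note that
$J(u,v)\le2\|u\|_{L^2(\Pi)}\|v\|_{L^2(\Pi)}$.

Suppose that $\la_n$ and $\la_n'$ are bounded. Along a subsequence $u_n$ and $v_n$
converge in $L^2_{\rm loc}$. Since $h_n,h_n'\to0$ in $L^2_{\rm loc}$, the limits satisfy
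the hypotheses of Lemma \ref{l-liou}. So one of them is zero, and $J(u_n,v_n)\to0$. This
is a contradiction.

Otherwise we may assume that $|\la_n|\to\infty$. On the set $T_n=\Pi\cap\{v_n\ne0\}$ we
have $u_n=0$, that is, $\tilde u_n=-\la_n$. Hence $|T_n|\to0$. On $\Pi\setminus T_n$ we
have $\tilde v_n=-\la_n'$, so $\la_n'$ is bounded. Thus $v_n$ is precompact in
$L^2(\Pi)$ and vanishes off $T_n$, which gives $\|v_n\|_{L^2(\Pi)}\to0$. Using
$|\la_n||v_n|=|\tilde u_n||v_n|$, we obtain
$$
J(u_n,v_n)\le2|\la_n|\int_\Pi|v_n|+J(\tilde u_n,v_n)
\le4\|\tilde u_n\|_{L^2(\Pi)}\|v_n\|_{L^2(\Pi)}\to0 .
$$
This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-ex}]
Let the supports of $a,b\in C_0^\infty(\R^2)$ be at distance at least $\sigma$. Put
$u=\partial_s^ka$, $v=\partial_s^kb$, $h=\cS a$ and $h'=\cS b$. Then
$\cS u=\partial_s^kh$ and
$$
\|a\|_F^2=\|h\|_2^2+\int|\theta_1|^{2\beta}|\wh u|^2,
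$$
and similarly for $b$. Since $h\ov{h'}=0$, we have $(a,b)_F=(u,v)_{|\theta_1|^{2\beta}}$.
Away from the origin, the kernel of the multiplier $|\theta_1|^{2\beta}$ on the line is a
constant multiple of $|x|^{-1-2\beta}$. So, with
$\Phi(x)=\iint|u(s+x,t)||v(s,t)|\,ds\,dt$,
\begin{equation}\label{sum}
|(a,b)_F|\le C\int_{|x|\ge\sigma}\frac{\Phi(x)\,dx}{|x|^{1+2\beta}}
\le C\sum_{L\ge\sigma}L^{-1-2\beta}\int_{-L}^L\Phi(x)\,dx,
\end{equation}
where $L$ runs over powers of $2$.

Fix $\e>0$ and the corresponding $\eta$ from Lemma \ref{l-cpt}. For $(s_0,t_0)\in\R^2$
write $u^*(s,t)=u(s_0+Ls,\,t_0+L^2t)$, and similarly for the other functions. Then
$\cS u^*=\partial_s^k(L^{2-k}h^*)$. Integrating over $(s_0,t_0)$, we find
$$
\iint J(u^*,v^*)\,ds_0\,dt_0=\int_{-1}^1\!\int_{-1}^1\Phi(L(s-s'))\,ds\,ds'
\ge\frac1L\int_{-L}^L\Phi(x)\,dx .
$$
By Plancherel's theorem,
$$
\iint N_\eta(u^*,L^{2-k}h^*)^2\,ds_0\,dt_0\le CL^{2\beta}E_L(a)^2,
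$$
where
$$
E_L(a)^2=L^{-2\beta}\int\min\bigl(|L\theta_1|^2,|L\theta_1|^\beta\bigr)|\wh u|^2
+\eta^{-2}L^{4-2\alpha}\|h\|_2^2 .
$$
By Lemma \ref{l-cpt} and the Cauchy--Schwarz inequality, the term of \eqref{sum} with
index $L$ is at most $C\e E_L(a)E_L(b)$. Since $0<\beta<1$ and $\alpha>2$,
$$
\sum_{L\ge\sigma}E_L(a)^2\le C\int|\theta_1|^{2\beta}|\wh u|^2
+C\eta^{-2}\sigma^{4-2\alpha}\|h\|_2^2 .
$$
For large $\sigma$ this is at most $C\|a\|_F^2$, with $C$ independent of $\e$. Hence
$\limsup_{\sigma\to\infty}\rho_F(\sigma)\le C\e$, and $\e$ was arbitrary.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} {\sc M. Avellaneda and F.-H. Lin}, Compactness methods in the theory of
homogenization, \emph{Comm. Pure Appl. Math.} {\bf 40} (1987), 803--847.

\bibitem{Br1} {\sc R. C. Bradley}, On the spectral density and asymptotic normality of
weakly dependent random fields, \emph{J. Theoret. Probab.} {\bf 5} (1992), 355--373.

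\bibitem{Br2} {\sc R. C. Bradley}, On positive spectral density functions,
\emph{Bernoulli} {\bf 8} (2002), 175--193.

\bibitem{Br3} {\sc R. C. Bradley}, Basic properties of strong mixing conditions. A survey
and some open questions, \emph{Probab. Surveys} {\bf 2} (2005), 107--144.

\bibitem{BG} {\sc Yu. A. Brudnyi and M. I. Ganzburg}, On an extremal problem for
polynomials in $n$ variables, \emph{Math. USSR Izv.} {\bf 7} (1973), 345--356.

\bibitem{Ch1} {\sc R. Cheng}, A strong mixing condition for second-order stationary
random fields, \emph{Studia Math.} {\bf 101} (1992), 139--153.

\bibitem{Ch2} {\sc R. Cheng}, On the rate of strong mixing in stationary Gaussian random
fields, \emph{Studia Math.} {\bf 101} (1992), 183--191.

\bibitem{Ga} {\sc J. B. Garnett}, ``Bounded analytic functions,'' Academic Press, New
York, 1981.

\bibitem{He} {\sc G. C. Hegerfeldt}, Remark on causality and particle localization,
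\emph{Phys. Rev. D} {\bf 10} (1974), 3320--3321.

\bibitem{HS} {\sc H. Helson and D. Sarason}, Past and future, \emph{Math. Scand.}
{\bf 21} (1967), 5--16.

\bibitem{KR} {\sc A. N. Kolmogorov and Yu. A. Rozanov}, On strong mixing conditions for
stationary Gaussian processes, \emph{Theory Probab. Appl.} {\bf 5} (1960), 204--208.

\bibitem{Pt} {\sc J. Peetre}, Une caract\'erisation abstraite des op\'erateurs
diff\'erentiels, \emph{Math. Scand.} {\bf 7} (1959), 211--218.

\bibitem{Pe} {\sc V. V. Peller}, Hankel operators and multivariate stationary processes,
\emph{Proc. Sympos. Pure Math.} {\bf 51}, Part 1 (1990), 357--371.

\bibitem{Ro} {\sc M. Rosenblatt}, Central limit theorem for stationary processes,
\emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, vol.~2 (1972), 551--561.

\bibitem{Sa} {\sc D. Sarason}, An addendum to ``Past and future,'' \emph{Math. Scand.}
{\bf 30} (1972), 62--64.

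\bibitem{Sc} {\sc H. Schulz}, Convex hypersurfaces of finite type and the asymptotics of
their Fourier transforms, \emph{Indiana Univ. Math. J.} {\bf 40} (1991), 1267--1275.

\bibitem{TV} {\sc S. Treil and A. Volberg}, Completely regular multivariate stationary
processes and the Muckenhoupt condition, \emph{Pacific J. Math.} {\bf 190} (1999),
361--382.

\bibitem{Zh} {\sc G. Zhao}, Stochastic operator algebras: intrinsic cumulant geometry,
preprint, arXiv:2606.29292.

\end{thebibliography}
\end{document}
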